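\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\P{\mathbb P}
\def\cM{\mathcal M}\def\oM{\overline{\mathcal M}}
\def\cS{\mathcal S}\def\cI{\mathcal I}\def\cO{\mathcal O}
\def\cC{\mathcal C}\def\cK{\mathcal K}\def\fa{\mathfrak a}
\def\ov{\overline}\def\wt{\widetilde}
\def\om{\omega}\def\ze{\zeta}\def\si{\sigma}\def\vr{\varrho}
\def\lra{\longrightarrow}\def\eset{\emptyset}
\def\PGL{\mathrm{PGL}}\def\SL{\mathrm{SL}}

\begin{document}
\title{Normal Crossings Blowdowns of the Moduli Spaces\\ of Real Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chen and Zinger factored the map $\R\oM_{0,\ell+1}\to\R\oM_{0,\ell}\times\C\P^1$ into real, complex, and augmented blowups of smooth manifolds. We prove that these three operations factor every smooth real blowdown of every $\R\oM_{k,\ell}$ that preserves the locus of smooth curves and satisfies a normal crossings condition on part of its boundary. The factorization is algebraic, and its number of augmented blowups is minimal among the algebraic factorizations. Over $\C$, every such blowdown is a composition of blowups along smooth centers of codimension~2. An example with 13 marked points shows that this fails for arbitrary birational morphisms onto smooth varieties.
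\end{abstract}

\tableofcontents

\section{Introduction}

Keel \cite{Keel} constructed the moduli spaces of stable rational curves recursively, by blowing up products with $\P^1$. Chen and Zinger \cite[Theorem~2.2]{CZ} found a real counterpart. They factor a map
\begin{equation}\label{CZ_e}
\R\oM_{0,\ell+1}\lra\R\oM_{0,\ell}\times\C\P^1
\end{equation}
into real, complex, and augmented blowups, and indicate variants with real marked points. Their intermediate spaces are smooth manifolds obtained as topological quotients, and their last two types of blowups depend on the choice of an atlas.

We show that neither the product form of the target nor the forgetful morphism matters. The same three operations factor all real blowdowns that satisfy a normal crossings condition, with any numbers of real and conjugate marked points. Each step is the real locus of the blowup of an explicit ideal sheaf on a smooth variety, so no atlas has to be chosen. We also determine how many augmented steps are unavoidable and show that the quotients of \cite{CZ} are themselves algebraic.

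\subsection{The complex case}\label{Cintro_subs}

Let $N$ be a set of $n\ge3$ labels, $\oM_N$ the moduli space of stable rational curves with marked points $(z_i)_{i\in N}$, and $\cM_N$ the locus of smooth curves. A \textsf{split} $e=\{I,I^c\}$ is a partition of $N$ into two \textsf{sides} with at least two labels each. It determines a divisor $D_e=D_I\subset\oM_N$. The split is \textsf{thick} if both sides have at least three labels, and \textsf{thin} otherwise.

A \textsf{blowdown} is a morphism $f\colon\oM_N\to X$ onto a smooth variety, not necessarily projective, that restricts to an open embedding of $\cM_N$. If $f(D_e)$ is a divisor, we denote it by $X_e$ or $X_I$ and call it a \textsf{boundary divisor} of $X$. Otherwise, $D_e$ is \textsf{contracted}. We call $f$ an \textsf{NC blowdown} if the thick boundary divisors of $X$ form a simple normal crossings divisor. Nothing is required of the thin ones. The following are NC blowdowns.
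\begin{itemize}[leftmargin=*]
\item Keel's products $\oM_{N-\{p\}}\times\P^1$. Their thick boundary divisors are pulled back from the first factor.
\item Hassett's spaces \cite{Has}, including Kapranov's $\P^{n-3}$ \cite{Kap}. Their thick boundary divisors parametrize nodal curves, and Corollary~\ref{tree_crl} applies.
\item The toric varieties of the smooth fans refined by the braid fan, via the Losev--Manin space \cite{LM}. Their thick boundary divisors are toric.
\end{itemize}
Blowup descriptions in these families are known; see the papers just cited, \cite{DP}, and Machacek's strong factorization theorem \cite{Mac} in the toric case. Theorem~\ref{C_thm} requires neither a modular nor a toric description of $X$. The main point of its proof is that the normal crossings condition forces every thick boundary divisor to be cut out locally by a cross ratio. As in the earlier constructions, the next center is then found by an extremal choice.

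\subsection{The real case}\label{Rintro_subs}

Let $i\mapsto\bar i$ be an involution of $N$ with $k$ fixed labels and $\ell$ free orbits. Conjugating a curve and relabeling its marked points defines a real structure $\si$ on $\oM_N$, whose real locus is $\R\oM_{k,\ell}$; see \cite{Cey}. A blowdown is \textsf{real} if $\si$ descends to $X$. We write $\R X$ for the real locus and $\ov Y$ for $\si(Y)$. We call $D_I$ an \textsf{$E$-divisor} if $\bar I=I^c$; this is possible only if $k=0$.

Suppose $N=N_0\sqcup\{p,\bar p\}$ and $T\subset N_0$ is a triple. The forgetful morphisms give a real NC blowdown
\begin{equation}\label{Keel_e}
\oM_N\lra\oM_{N_0}\times\oM_{T\cup\{p\}}\times\oM_{\bar T\cup\{\bar p\}},
\end{equation}
since the thick boundary divisors again come from the first factor. The map \eqref{CZ_e} is the real locus of a case of \eqref{Keel_e}. Invariant weights and invariant fans give further real NC blowdowns.

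If $k>0$, Kapranov's construction can be made compatible with $\si$; see \cite{KR} for real structures on such wonderful models. For a general real blowdown, a center may meet its conjugate non-transversely, and the blowup of their intersection may not be dominated by $\oM_N$. We show that the augmented blowup of \cite{CZ}, in its lowest codimension, is the only additional operation needed to deal with this.

\section{Main statements}

\subsection{The complex case}

\begin{thm}\label{C_thm}
Every NC blowdown of $\oM_N$ is a composition of blowups along smooth irreducible centers of codimension~2. The intermediate varieties are NC blowdowns.
\end{thm}

Some hypothesis on the morphism is necessary.

\begin{prp}\label{counter_prp}
If $n=13$, there is a birational morphism from $\oM_N$ onto a smooth projective variety which is not a composition of blowups along smooth centers.
\end{prp}

This morphism is not an embedding on $\cM_N$. We do not know whether the normal crossings condition can be dropped from Theorems~\ref{C_thm} and~\ref{R_thm} for morphisms that are.

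\subsection{The real case}

An \textsf{elementary blowup} of a smooth variety $X$ with a real structure is the blowup of one of the following ideal sheaves.
\begin{enumerate}[leftmargin=2.5em]
\item[(R)] $\cI_Y$, where $Y=\ov Y$ is smooth of pure codimension 2 or 3.
\item[(C)] $\cI_Y\cI_{\ov Y}$, where $Y$ is smooth and either has codimension~2 and is transverse to $\ov Y$, or has codimension~3 and is disjoint from $\ov Y$.
\item[(A)] $\cI_Y\cI_{\ov Y}(\cI_Y\cap\cI_{\ov Y})$, where $Y$ and $\ov Y$ are smooth irreducible divisors in a smooth invariant divisor $D\subset X$, they are transverse in $D$, and $Y\cap\ov Y$ is nonempty and connected.
\end{enumerate}

\begin{thm}\label{R_thm}
Suppose $k+2\ell\ge3$ and $f\colon\oM_N\to X$ is a real NC blowdown.
\begin{enumerate}[label=$(\R\arabic*)$,leftmargin=*]
\item\label{R1} There is a factorization $\oM_N=X^{(m)}\to\dots\to X^{(0)}=X$ of $f$ into elementary blowups. Each $X^{(j)}$ is a real NC blowdown and is projective if $X$ is.
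\item\label{R2} Each map $\R X^{(j)}\to\R X^{(j-1)}$ is a real blowup of codimension 2 or 3, a complex blowup of complex codimension~2, or a 1-augmented blowup of codimension~3, according as the step has type \textup{(R)}, \textup{(C)}, or \textup{(A)}. The center may be empty in the first two cases.
\item\label{R3} The number of steps of type \textup{(A)} is the number of $E$-divisors contracted by $f$. No factorization of $f$ into elementary blowups has fewer such steps.
\end{enumerate}
\end{thm}

Thus, type (A) can be avoided exactly when $f$ contracts no $E$-divisor. For $k=0$ and $|N_0|=2\ell$, the morphism \eqref{Keel_e} contracts $2^{\ell-1}$ of the $2^\ell$ $E$-divisors and so needs $2^{\ell-1}$ such steps. The next statement places the whole sequence of \cite{CZ} within the scope of Theorem~\ref{R_thm}.

\begin{prp}\label{CZ_prp}
Every quotient $X_{\vr^*}$ of $\R\oM_{0,\ell+1}$ in \cite[Theorem~2.2]{CZ} is the real locus of a projective real NC blowdown. The maps between these quotients are the real loci of morphisms.
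\end{prp}

\section{Blowups: an algebraic perspective}\label{blowup_sec}

We recall the smooth blowups of \cite[Section~3]{CZ} in the cases we need. A complex blowup is determined by charts $(u,r)\in\C^2\times\R^m$ in which the center is $\{u=0\}$ and whose overlaps satisfy $u'=hu$, with $h$ a smooth complex matrix. A 1-augmented blowup is determined by charts $(t,u,r)\in\R\times\C\times\R^m$ in which the center is $\{t=u=0\}$ and whose overlaps satisfy
\begin{equation}\label{atlas_e}
t'=ht,\qquad u'=\alpha t+\beta u,
\end{equation}
with $h,\alpha,\beta$ smooth and $\beta$ conformal. By \cite[Lemmas~3.1,~3.2]{CZ}, a smooth proper map which is a diffeomorphism off the center is the corresponding blowup if the preimage of each chart is covered by the standard blowup charts. In the augmented case, these are three charts $(s,w,r)\in\R\times\C\times\R^m$ in which
\begin{equation}\label{augchart_e}
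(t,u)=(s,sw),\qquad (t,u)=(s|w|^2,w),\qquad (t,u)=(s|w|^2,sw).
\end{equation}
For a holomorphic function $u$ near a real point, let $u^*=\ov{u\circ\si}$.

\subsection{Standard blowups}

\begin{lmm}\label{RC_lmm}
A blowup of type \textup{(R)} or \textup{(C)} is smooth. On the real loci, it is the real blowup along $\R Y$ or a complex blowup along $\R(Y\cap\ov Y)$, respectively.
\end{lmm}

\begin{proof}
For (R), use real local equations of $Y$. In case (C), the blowup is the fiber product of the blowups along $Y$ and $\ov Y$, which is smooth by transversality. Near a real point of $Y$, choose generators $u_1,u_2$ of $\cI_Y$ and complete $u_1,u_2,u_1^*,u_2^*$ to coordinates by real functions $r$. A real point of the blowup is determined by $(u_1,u_2,r)$ and a complex line containing $(u_1,u_2)$. Any two systems of generators are related by a complex matrix of functions.
\end{proof}

\subsection{Augmented blowup}

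\begin{lmm}\label{A_lmm}
A blowup of type \textup{(A)} is smooth. It has three exceptional divisors, lying over $Y$, $\ov Y$, and $Y\cap\ov Y$. On the real loci, it is a 1-augmented blowup along $\R(Y\cap\ov Y)$.
\end{lmm}

\begin{proof}
Away from $Y\cap\ov Y$, this is the blowup along $Y\sqcup\ov Y$. Near a point of $Y\cap\ov Y$, take coordinates $(t,u,v,r)$ with $D=\{t=0\}$, $\cI_Y=(t,u)$, and $\cI_{\ov Y}=(t,v)$. The blowup is the closure of the graph of $(u/t,v/t,uv/t)$. It is covered by five charts, with coordinates $r$ and
\begin{equation}\label{five_e}
\Big(t,\frac ut,\frac vt\Big),\quad \Big(\frac t{uv},u,v\Big),\quad \Big(\frac{uv}t,\frac tv,\frac tu\Big),\quad \Big(u,\frac tu,\frac vt\Big),\quad \Big(v,\frac tv,\frac ut\Big).
\end{equation}
The first covers the points where $u/t$ and $v/t$ are finite, the next two those where both are infinite, and the last two the rest. This gives the first two claims.

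At a real point, take $t,r$ real and $v=u^*$. Then $\si$ interchanges the last two charts, so their real points lie in the first chart. The real loci of the first three charts are \eqref{augchart_e}. Two choices of $(t,u)$ are related as in \eqref{atlas_e}, where $\beta$ is a complex function with no zeros near the center. After shrinking, the charts $(t,u,r)$ thus form an augmented atlas.
\end{proof}

\section{The complex blowup sequence}

Two splits \textsf{cross} if their four \textsf{corners}, the intersections of their sides, are nonempty. Otherwise they are \textsf{compatible}. Two divisors $D_e$ are disjoint exactly when their splits cross. With $(ij)=z_i-z_j$, the cross ratio $(ab)(cd)/(ac)(bd)$ is a morphism $\oM_N\to\P^1$. It has a simple zero along each $D_e$ inducing $ab|cd$, a simple pole along each $D_e$ inducing $ac|bd$, and no other zeros or poles. The cross ratios together embed $\oM_N$; see \cite[Appendix~D]{MS}.

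We use van der Waerden's purity theorem \cite[21.12.12]{EGA}: the exceptional locus of a birational morphism to a locally factorial variety has pure codimension~1. In particular, a blowdown is an open embedding away from the contracted divisors.

Fix a blowdown $f\colon\oM_N\to X$ and $x\in X$, with local ring $(\cO_x,\mathfrak m_x)$. An ordered triple $T\subset N$ determines the M\"obius coordinate $\ze_T$ on the generic curve sending $T$ to $0,1,\infty$. We say that $T$ \textsf{lies on} the side of a split containing at least two of its labels. A split \textsf{separates} two triples if they lie on different sides. Represent $\ze_T\circ\ze_{T'}^{-1}$ by a matrix $g_{TT'}$ with coprime entries in $\cO_x$. Near $x$,
\begin{equation}\label{det_e}
\mathrm{div}(\det g_{TT'})=\sum_{e\text{ separates }T,T'}X_e .
\end{equation}
Indeed, near a general point of $D_e$ the curve is $uv=t$. The coordinate $\ze_T$ differs from $u$ or from $v$ by an invertible matrix, according to the side on which $T$ lies. We call two M\"obius coordinates \textsf{equivalent} if they differ by an element of $\PGL_2$ regular at $x$.

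For inductive purposes, we allow some thin divisors to be treated as thick ones. A \textsf{datum} $(\cS,\Pi)$ at $x$ consists of a set $\cS$ of splits and a set $\Pi$ of pairs of labels which together list each boundary divisor through $x$ exactly once. It induces a datum at a general point of any subvariety through $x$. The datum is \textsf{NC} if the divisors $X_e$ with $e\in\cS$ form a simple normal crossings divisor in $X$. A triple is \textsf{good} if it contains no pair from $\Pi$.

\subsection{Coordinate charts at compatible points}

Suppose the splits in $\cS$ are pairwise compatible. They are then the edges of a stable $N$-marked tree. A \textsf{flag} at a vertex $\om$ is a label or an edge attached to $\om$. Let $\mu(i)$ be the vertex carrying $i$, let $U_\om=\C^2$ with its area form, and put
$$V=\bigoplus_{e=\om\om'}U_\om\otimes U_{\om'}\ \oplus\ \bigoplus_{i\in N}U_{\mu(i)} .$$
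For $(A_e,v_i)\in V$, let $\tau_e=\det A_e$. Let $\tau_{ij}$ be the contraction of $v_i$, $v_j$, and the tensors $A_e$ along the path from $i$ to $j$.

\begin{lmm}\label{tree_lmm}
Near $x$, there are holomorphic functions $t_e$ and $a_{\om,h}$, for the edges $e$ and the flags $h$ at $\om$, and M\"obius coordinates $\ze_\om$ with the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item At each vertex, three of the $a_{\om,h}$ are distinct constants. The remaining ones and the $t_e$ are coordinates on $X$, and $X_e=\{t_e=0\}$.
\item For every label $i$ and edge $e=\om\om'$,
\begin{equation}\label{plumb_e}
\ze_{\mu(i)}(z_i)=a_{\mu(i),i},\qquad (\ze_\om-a_{\om,e})(\ze_{\om'}-a_{\om',e})=t_e .
\end{equation}
\item Evaluated on the vectors and tensors given by \eqref{plumb_e}, $\tau_{ij}$ is an equation of $X_{\{i,j\}}$ if $\{i,j\}\in\Pi$ and is a unit otherwise.
\end{enumerate}
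\end{lmm}

Two flags at $\om$ \textsf{collide} if their functions $a_{\om,h}$ agree at $x$. By (3), $\{i,j\}\in\Pi$ exactly when the path from $i$ to $j$ uses two colliding flags at some vertex. A label $i$ is \textsf{visible} from $\om$ if the path from $i$ to $\om$ uses no two colliding flags before reaching $\om$. In this case, $\ze_\om(z_i)$ is holomorphic at $x$. If the path arrives by an edge $h$, then $\ze_\om(z_i)\equiv a_{\om,h}$ modulo $t_h$. By (1), every flag at $\om$ leads to a visible label.

\begin{proof}
Let $G=\prod\SL(U_\om)$ and $Q=V/\!/G$. The ring $\C[Q]$ is factorial, because $G$ is connected and has no characters. By the first fundamental theorem for $\SL_2$ \cite{Weyl}, it is generated by complete contractions. Contracting $A_e$ with itself in one index gives a multiple of $\tau_e$ times the area form. Hence the $\tau_e$ and $\tau_{ij}$ generate $\C[Q]$.

The center $Z(G)$ acts through the torus that rescales the summands of $V$. Let $H$ be the quotient of this torus by the image of $Z(G)$. Where no $\tau$ vanishes, the $A_e$ identify the lines $\P(U_\om)$ and the $v_i$ give $n$ distinct points. This makes the corresponding open subset of $Q$ a trivial $H$-torsor over $\cM_N$. The cross ratios are Laurent monomials in the $\tau$'s, up to sign.

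For each $\alpha\in\cS\sqcup\Pi$, this torsor has a rational section on which $\tau_\alpha$ has order~1 along $X_\alpha$ and the other $\tau$'s have order~0. If $\alpha\in\Pi$, use at all vertices the coordinate of one triple not containing $\alpha$. If $\alpha\in\cS$, use on each half of the tree the coordinate of one triple lying on that side. We can therefore multiply a section over $\cM_N$ by cocharacters of $H$, evaluated at local equations of the $X_\alpha$, to get all these orders at once. The resulting section extends to a morphism $s\colon U\to Q$ on a Zariski neighborhood of $x$.

The morphism $\Phi\colon H\times U\to Q$, $(h,x')\mapsto h\,s(x')$, is birational and is an open embedding over $\cM_N$. It does not contract $H\times X_\alpha$. Indeed, only $\tau_\alpha$ vanishes at a general point of this divisor. The $\tau$'s thus determine all cross ratios, and so the point of $X_\alpha$. They also determine $h$ up to finitely many choices: some cross ratio involves $\tau_\alpha$, so the weight of $\tau_\alpha$ is in the span of the other weights. By purity, $\Phi$ is an open embedding. In particular, $s(x)$ has trivial stabilizer in $H$.

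Choose $y\in V$ over $s(x)$. No component of $y$ is zero, since rescaling it would fix $s(x)$. Each $A_e$ thus has rank~1 at $y$, and each flag at $\om$ determines a point of $\P(U_\om)$. At least three of these points are distinct. Otherwise, a torus in $\SL(U_\om)$ would act on $y$ by nontrivial rescalings, and $s(x)$ would again have an infinite stabilizer.

For each $\om$, choose a triple $T_\om$ of labels visible at $y$ through three non-colliding flags. On the open set where $\tau_{ij}\ne0$ for all pairs in all $T_\om$, these triples define an equivariant map to $G/Z(G)$. The stabilizer in $Z(G)$ is constant where all components are nonzero. So $V\to Q$ is a principal bundle near $y$, and the induced map to $U$ is a submersion whose fibers are the orbits of $G$ and the torus. Up to scale, the vectors and tensors near $y$ have the form \eqref{plumb_e} in suitable affine coordinates. The orbit of $y$ lies in the locus where all $t_e=0$, on which $G$ acts by M\"obius transformations of the $a_{\om,h}$. Fixing three distinct $a_{\om,h}$ at each vertex thus gives a transverse slice, which is the required chart.
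\end{proof}

\begin{crl}\label{tree_crl}
A blowdown is NC if its thick boundary divisors with crossing splits are disjoint.\qed
\end{crl}

\subsection{The structure of the boundary}

For a split $e=\{I,I^c\}$, let $\rho'\colon N\to N'=I^c\sqcup\{*\}$ and $\rho''\colon N\to N''=I\sqcup\{*\}$ be the maps collapsing $I$ and $I^c$, respectively. Thus $D_e=\oM_{N'}\times\oM_{N''}$. For projective targets, the next lemma is standard.

\begin{lmm}\label{prod_lmm}
If $X_e$ is a smooth boundary divisor, then $D_e\to X_e$ is the product of blowdowns $\oM_{N'}\to X'$ and $\oM_{N''}\to X''$.
\end{lmm}

\begin{proof}
Define $X'$ and $X''$ by the Stein factorizations of $f$ on one copy of each factor. By the rigidity lemma, $f$ is constant on the fibers of $D_e\to X'\times X''$. Conversely, the fibers of $D_e\to X_e$ are connected by chains of rational curves, since this morphism is dominated by a sequence of smooth blowups of $X_e$. If $f$ contracts $(u',u'')\colon\P^1\to D_e$, it contracts $u'\times u''\colon\P^1\times\P^1\to D_e$, because the diagonal is ample. Hence $u'$ and $u''$ are contracted in $X'$ and $X''$. The two morphisms from $D_e$ thus have the same connected fibers and normal targets, so they agree. Finally, $f$ is an open embedding along $\cM_{N'}\times\cM_{N''}$.
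\end{proof}

For the rest of this subsection, $(\cS,\Pi)$ is an NC datum at $x$.

\begin{lmm}\label{cross_lmm}
Suppose $e,e'\in\cS$ cross, and let $Y$ be the component of $X_e\cap X_{e'}$ through $x$. There are sides $I$ of $e$ and $J$ of $e'$ with $|I\cap J|=1$ and $|I^c\cap J^c|\ge2$ such that the other boundary divisors containing $Y$ are exactly the $X_{\{b,d\}}$ with $b\in I-J$ and $d\in J-I$.
\end{lmm}

\begin{proof}
Since $D_e\cap D_{e'}=\eset$, $f$ is not an isomorphism over the two-dimensional regular local ring of $Y$. Over this ring, it therefore factors through the blowup of $Y$. So $\mathrm{ord}_Y$ is the valuation of a contracted divisor $D_K$. No third member of $\cS$ contains $Y$. Let $m_{ij}$ be the multiplicity of $X_{\{i,j\}}$ along $Y$ if $\{i,j\}\in\Pi$, and 0 otherwise.

Each cyclic order of $N$ gives a nowhere vanishing top form
$$\Omega=\frac{dz_1\cdots dz_n}{(12)(23)\cdots(n1)\,\mathrm{vol}(\PGL_2)}$$
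on $\cM_N$; these are the cell forms of \cite{BCS}. If a side $L$ consists of $c$ maximal intervals, then $\Omega$ has order $(|L|-2)-(|L|-c)=c-2$ along $D_L$. Take any order in which the sides of $e$ and $e'$ are intervals. The order of $\Omega$ along $D_K$ is then $1-2-\sum m_{ij}$, summed over the adjacent pairs. It is at least $-1$. Hence $K$ is an interval in every such order, and $m_{ij}=0$ unless $i,j$ lie in opposite corners.

The labels within a corner can be ordered arbitrarily, and $|K|,|K^c|\ge2$. If $K$ divided a corner, some order would thus contain four labels alternately in $K$ and $K^c$. So $K$ is a union of consecutive corners. Its split is neither $e$ nor $e'$, so we can name the sides so that $K=I^c\cap J^c$.

Let $\delta_L(i,j)$ be 1 if $L$ contains exactly one of $i,j$, and 0 otherwise. Put
$$\gamma(i,j)=\delta_I(i,j)+\delta_J(i,j)-\delta_K(i,j)-2m_{ij}.$$
Computing $\mathrm{ord}_Y$ of a cross ratio on $X$ and on $\oM_N$ gives $\gamma(a,b)+\gamma(c,d)=\gamma(a,c)+\gamma(b,d)$ for all distinct $a,b,c,d$. Thus $\gamma(i,j)=\lambda_i+\lambda_j$ for some numbers $\lambda_i$. We have $\gamma(c,j)=0$ for $c\in K$ and $j\notin I\cap J$. Since $|K|\ge2$, it follows that $\lambda_j=0$ for $j\notin I\cap J$. For $a\in I\cap J$ and $b\in I-J$, we get $\lambda_a=\gamma(a,b)=1$. As $\gamma$ vanishes on pairs in $I\cap J$, this corner is a single label $a$. Finally, $\gamma(a,c)=1$ gives $m_{ac}=0$ for $c\in K$, and $\gamma(b,d)=0$ gives $m_{bd}=1$ for $b\in I-J$ and $d\in J-I$.
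\end{proof}

The \textsf{outer sides} of two distinct splits in $\cS$ are their disjoint sides if they are compatible, and the sides $I,J$ of Lemma~\ref{cross_lmm} if they cross. Let $\Pi_{IJ}\subset\Pi$ consist of the pairs whose divisors contain $X_I\cap X_J$ near $x$; this notation does not depend on the choice of sides. The set $\Pi_{IJ}$ is empty in the compatible case, by Lemma~\ref{tree_lmm}, and is given by Lemma~\ref{cross_lmm} otherwise. If $(I,J)$ are outer, then
\begin{equation}\label{outer_e}
|I\cap J|\le1,\qquad |I|<|J^c|,\qquad\text{and no good triple lies on both $I$ and $J$.}
\end{equation}

\begin{lmm}\label{restr_lmm}
Let $e=\{I,I^c\}\in\cS$ and write $x=(x',x'')\in X'\times X''$. There are NC data $(\cS',\Pi')$ at $x'$ and $(\cS'',\Pi'')$ at $x''$ with the following properties and their analogues for $X''$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\cS'$ consists of the splits with sides $\rho'(J)$, where $(I,J)$ are outer. The divisor $X'_{\rho'(J)}\times X''$ lies in $X_e$, $X_J$, the divisors of $\Pi_{IJ}$, and no other boundary divisor.
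\item If $L'\in\Pi'$, every pair $L$ with $\rho'(L)=L'$ is in $\Pi$. The divisor $X'_{L'}\times X''$ lies in $X_e$, the divisors of these pairs, and no other boundary divisor.
\item Every other boundary divisor of $X$ meets $X_e$ near $x$ in a union of such divisors from the two factors.
\end{enumerate}
\end{lmm}

\begin{proof}
No other boundary divisor meets $\cM_{N'}\times\cM_{N''}$, which gives (3). Let $P$ be a boundary divisor of $X'\times X''$ through $x$. At most one other member of $\cS$ contains $P$.

Suppose none does. Apply Lemma~\ref{tree_lmm} at a general point of $P$, where the tree has two vertices. If no flags collided, $f^{-1}$ would be regular there, with value in $\cM_{N'}\times\cM_{N''}$. So exactly one pair of flags collides, say $L'\subset N'$, with $*$ standing for the edge. Then $P=X'_{L'}\times X''$. We put $L'$ in $\Pi'$, and (2) follows from the collision criterion.

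Suppose $P\subset X_J$, with $(I,J)$ outer. If the two splits are compatible, no flags collide at a general point of $P$, and (1) follows. Otherwise, $I\cap J=\{a\}$. The cross ratios of the labels in $I^c\cup\{a\}$ restrict to those of $X'$. By Lemma~\ref{cross_lmm}, their divisors near a general point of $P$ are multiples of $X_J$. Their orders along $P$ thus identify $P$ with $X'_{\rho'(J)}\times X''$.
\end{proof}

\begin{lmm}\label{three_lmm}
Suppose $(I,J)$ and $(I,L)$ are outer, for three distinct splits in $\cS$. Then $A=N'-\rho'(J)$ and $B=N'-\rho'(L)$ are not outer for $(\cS',\Pi')$.
\end{lmm}

\begin{proof}
Suppose they are. We can move $x$ to a general point of its component of $X_I\cap X_J\cap X_L$. By Lemma~\ref{restr_lmm},
\begin{equation}\label{Pi_e}
\Pi=\Pi_{IJ}\cup\Pi_{IL}\cup\rho'^{-1}(\Pi'_{AB}).
\end{equation}
In particular, no pair in $\Pi$ is contained in $I$.

Suppose first that $A\cap B=\{q'\}$, and choose $q\in\rho'^{-1}(q')$. Then $q\in J^c\cap L^c$, and $q$ belongs to no pair in \eqref{Pi_e}. The splits of $A,B$ cross and $|\rho'(J)\cap\rho'(L)|\ge2$, so the splits of $J,L$ cross as well. Since $\Pi_{JL}$ avoids $q$, it consists of all pairs joining $J-L$ to $L-J$, and one of $J\cap L$ and $J^c\cap L^c$ is a singleton. In the first case, $\rho'(J)\cap\rho'(L)$ is larger than $\rho'(J\cap L)$. In the second case, $q'\ne*$ because $|I|\ge2$, and so $I\subset J\cup L$. In either case, $J$ and $L$ meet $I$ in two distinct labels. These form a pair in $\Pi_{JL}$ contained in $I$, a contradiction.

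Suppose now that $A\cap B=\eset$. Then $I\cup J\cup L=N$, and every pair in \eqref{Pi_e} meets $I$. Since $B\subset\rho'(J-L)$ and $A\subset\rho'(L-J)$, each of $J-L$ and $L-J$ has at least two labels, including one outside $I$. By Lemma~\ref{cross_lmm}, the splits of $J,L$ cannot cross. So $J\cup L=N$ or $J\cap L=\eset$. As $*\notin A\cap B$, we can assume that $I\cap J=\{a\}$.

Apply Lemma~\ref{restr_lmm} to $X_J$. If $J\cup L=N$, then $X_I$ and $X_L$ cut out divisors from different factors of $X_J$, and $L$ contains $I-\{a\}$. If $J\cap L=\eset$, they cut out distinct divisors of the same factor, and the images of $I$ and $L$ cover its labels. The two splits of this factor are then compatible and distinct, so $L$ meets $I$. In both cases, $I\cap L$ is a label other than $a$, and the data on the factors of $X_J$ contain no pairs. Hence $\Pi=\Pi_{IJ}$. However, $a$ belongs to a pair in $\Pi_{IL}$ and to no pair in $\Pi_{IJ}$.
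\end{proof}

\subsection{Cross ratios for the boundary divisors}

\begin{prp}\label{triple_prp}
Let $(\cS,\Pi)$ be an NC datum at $x$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Let $I$ be a side of $e\in\cS$. There is a good triple that lies neither on $I$ nor on the outer side, relative to $e$, of any other split in $\cS$.
\item Choose a side $F_e$ of each $e\in\cS$ so that no $(F_e^c,F_{e'}^c)$ are outer. There is a good triple that lies on no $F_e$.
\end{enumerate}
\end{prp}

\begin{proof}
If $\cS=\eset$, (2) follows from Lemma~\ref{tree_lmm}. Otherwise, choose $e$ with $|F_e|$ maximal. By \eqref{outer_e}, no $(F_e,F_{e'}^c)$ are outer. So each $F_{e'}$ is the outer side relative to $e$, and (2) follows from (1) with $I=F_e$.

We prove (1) by induction on $n$. If $n\le4$, at most one boundary divisor passes through $x$, and the claim is clear. Call a subset of $N$ \textsf{small} if it belongs to $\Pi$ or is the outer side, relative to $e$, of a split in $\cS-\{e\}$. Call a subset of $N'$ small if it belongs to $\Pi'$ or is one of the sides $\rho'(J)$ in Lemma~\ref{restr_lmm}, and likewise for $N''$. That lemma implies:
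\begin{itemize}
\item[($\dagger$)] If $L\subset N$ is small, each component of $X_L\cap X_e$ through $x$ is the divisor of a small subset of $N'$ or $N''$, and $L$ maps injectively into this subset.
\end{itemize}
By Lemma~\ref{three_lmm} and (2) for the factors, there are triples $T'\subset N'$ and $T''\subset N''$ meeting each small subset in at most one element.

For labels $i\ne j$, let $w_{ij}\in\cO_x$ be the product of the equations of the $X_L$ over the small sets $L\ni i,j$. We need a triple lying on $I^c$ all of whose $w_{ij}$ are units. By ($\dagger$), $w_{ij}$ is a unit if $i,j\in T'-\{*\}$ or $i,j\in T''-\{*\}$. If $*\notin T'$, we take $T'$.

Otherwise, let $T'=\{*,d,d'\}$ and choose distinct $b_1,b_2\in T''-\{*\}$. Let $t$ be an equation of $X_e$. The linear relation between the cross ratios of $b_1,b_2,d,d'$ reads
\begin{equation}\label{Pl_e}
t=u\,w_{b_1d}w_{b_2d'}+u'\,w_{b_1d'}w_{b_2d}
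\end{equation}
with units $u,u'$. No small subset of $N'$ contains $\{*,d\}$ or $\{*,d'\}$. By ($\dagger$), the zeros of $w_{b_jd}$ and $w_{b_jd'}$ on $X_e$ thus come from small subsets of $N''$ containing $b_j$. None of these contains both $b_1$ and $b_2$. Restricting \eqref{Pl_e} to $X_e$, we conclude that $w_{b_jd}$ and $w_{b_jd'}$ have the same divisor on $X_e$.

Since $t\notin\mathfrak m_x^2$, one of the four functions $w$ in \eqref{Pl_e} is a unit. So both $w_{b_jd}$ and $w_{b_jd'}$ are units for some $j$, and we take $\{b_j,d,d'\}$.
\end{proof}

From now on, $f$ is NC, $n\ge5$, and $\cS$ consists of the thick splits through $x$. Let $I$ be a side of one of them. Let $T$ and $T^\circ$ be the triples given by Proposition~\ref{triple_prp}(1) for $I$ and $I^c$. Among the boundary divisors through $x$, only $X_I$ separates them. By \eqref{det_e}, $\det g_{TT^\circ}$ is an equation $t_0\notin\mathfrak m_x^2$ of $X_I$, so this matrix has a unit entry. Thus $\ze_T$ and $\ze_{T^\circ}$ are equivalent to coordinates whose product is $t_0$.

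Choose $d,d'\in T$ and $b,b'\in T^\circ$ at which the respective coordinates do not vanish at $x$. Normalize $\ze$ and define $t,\xi$ by
\begin{equation}\label{adapt_e}
\ze(z_b)=0,\quad \ze(z_{d'})=1,\quad \ze(z_d)=\infty,\qquad t=\ze(z_{b'}),\qquad \xi=t/\ze .
\end{equation}
Then $\ze$ is equivalent to $\ze_T$, $\xi$ is equivalent to $\ze_{T^\circ}$, and the cross ratio $t$ is an equation of $X_I$. We call $\ze$ \textsf{adapted to $I$}; symmetrically, $\xi$ is adapted to $I^c$. At a general point of $X_I$, $\ze$ vanishes at all labels in $I$. For a label $p$ with $\ze(z_p)\in\mathfrak m_x$, let
$$\fa_p=\big(t,\ze(z_p)\big).$$
By \eqref{det_e}, two coordinates adapted to $I$ are equivalent, via a transformation that fixes 0 along $X_I$. So $\fa_p$ does not depend on the choices.

We call an ideal \textsf{admissible} if it generates an invertible ideal on $\oM_N$. Smoothness and admissibility can both be checked in analytic neighborhoods.

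\begin{lmm}\label{adm_lmm}
The ideals $\fa_p$ and $\fa_p+\fa_q$ are admissible near $x$. If $\ze(z_p),\xi(z_q)\in\mathfrak m_x$, so is $(t,\ze(z_p)\xi(z_q))$.
\end{lmm}

\begin{proof}
By \eqref{adapt_e}, the ratio of any two nonzero generators is a cross ratio or a constant. In particular, $\ze(z_p)\xi(z_q)/t=\ze(z_p)/\ze(z_q)$. These ratios are morphisms $\oM_N\to\P^1$. Locally on $\oM_N$, one generator therefore divides the others.
\end{proof}

\subsection{Proof of Theorem~\ref{C_thm}}\label{Cpf_subs}

Suppose $f$ is not an isomorphism, so that $n\ge5$. We find an irreducible $Y\subset X-\cM_N$ of codimension~2 with admissible ideal. Locally, $Y$ will be a coordinate subspace in coordinates that include equations of the thick boundary divisors. Then $f$ factors through the blowup along $Y$, which is an NC blowdown contracting fewer divisors. The theorem follows by induction.

\medskip\noindent
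{\bf Case 1: two thick boundary divisors with crossing splits meet.}
The outer sides of such splits do not depend on the point, since two adjacent corners cannot both be singletons. Choose such outer sides $(I,J)$ with $|I|+|J|$ maximal, and write $I\cap J=\{a\}$. Let $Y$ be a component of $X_I\cap X_J$ and $x\in Y$. Let $(T,\ze,t)$ and $(\wt T,\wt\ze,\wt t)$ be as in \eqref{adapt_e} for $I$ and $J$.

No boundary divisor through $x$ separates $T$ and $\wt T$. Both triples are good and lie on $I^c$ and $J^c$, so only a third split $\{L,L^c\}\in\cS$ could do so. Say $T$ lies on $L$ and $\wt T$ on $L^c$. Its outer side relative to the split of $I$ is then $L^c$. As $\wt T$ lies on $I^c$ and $L^c$, \eqref{outer_e} shows that $(I,L^c)$ are outer. Similarly, $(J,L)$ are outer. Thus $|I|<|L|$ and $|J|<|L^c|$. If $a\in L$, then $(L,J)$ contradicts the maximality; otherwise $(I,L^c)$ does.

By \eqref{det_e}, $\ze=g\circ\wt\ze$ with $g\in\PGL_2(\cO_x)$. No pair in $\Pi_{IJ}$ is contained in $T\cup\{a\}$. If $a\notin T$, the divisors on which $\ze_T(z_a)$ equals $0,1,\infty$ are thus supported on $X_I\cup X_J$ near a general point of $Y$. One of the three is empty, so $\ze_T(z_a)$ is a morphism to $\P^1$ there. This is trivially so if $a\in T$. Since $\ze(z_a)$ vanishes on $X_I$ and $\wt\ze(z_a)$ on $X_J$, we get $g(0)\in(t,\wt t)$.

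The difference $g(\wt t)-g(0)$ is a unit times $\wt t$. So one of $g(0)$ and $g(\wt t)$ generates $(t,\wt t)$ together with $t$. Both are values of $\ze$ at marked points. Hence
\begin{equation}\label{IY_e}
\cI_Y=\fa_p\quad\text{near $x$, for some label }p,
\end{equation}
and $\cI_Y$ is admissible.

\medskip\noindent
Outside Case 1, Lemma~\ref{tree_lmm} applies at every point. A \textsf{node collision} is a pair $(I,p)$, with $X_I$ thick and $p\notin I$, such that some prime divisor of $X_I$ lies in $X_{\{p,b\}}$ for all $b\in I$. By Lemma~\ref{restr_lmm}, this divisor is $Y_{I,p}=X'_{\{p,*\}}\times X''$.

Suppose an edge $e$ collides with a flag $h$ at a vertex $\om$. Let $I$ be the side of $e$ away from $\om$, and let $p$ be visible from $\om$ through $h$. Put
$$s_p=\ze_\om(z_p)-a_{\om,e}.$$
This function is congruent to $a_{\om,h}-a_{\om,e}$ modulo the $t$'s. All $\tau_{pb}$ with $b\in I$ vanish on $\{t_e=s_p=0\}$. So $(I,p)$ is a node collision, and this locus lies in $Y_{I,p}$.

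\medskip\noindent
{\bf Case 2: Case 1 does not hold and there is a node collision.}
Choose a node collision $(I,p)$ with $|I|$ maximal. Let $Y=Y_{I,p}$, $x\in Y$, $e=\{I,I^c\}$, and let $\om$ be the end of $e$ on the side $I^c$. Every label in $I^c$ is visible from $\om$. Otherwise, an edge on its path would collide with a flag at its far end, and the previous paragraph would give a node collision with a side strictly containing $I$.

Take $b\in I$ visible from $\om$. Up to a unit, $\tau_{pb}$ is $\ze_\om(z_p)-\ze_\om(z_b)$, which is $s_p$ modulo $t_e$. Hence $Y=\{t_e=s_p=0\}$ near $x$, and $s_p$ and the $t$'s are part of a coordinate system. The triple $T_\om$ in the proof of Lemma~\ref{tree_lmm} satisfies Proposition~\ref{triple_prp}(1) for $I$. So $\ze_\om$ is equivalent to an adapted coordinate, and \eqref{IY_e} holds again.

\medskip\noindent
{\bf Case 3: neither of the above.}
Now only labels can collide. Some cross ratio is not a morphism on $X$, so two boundary divisors with crossing splits meet. They must be $X_{\{i,j\}}$ and $X_{\{i,j'\}}$ for three labels $i,j,j'$. Let $Y$ be a component of their intersection. Near each of its points,
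$$\cI_Y=(a_{\om,j}-a_{\om,i},\ a_{\om,j'}-a_{\om,i}).$$
Up to a unit, the ratio of these generators is a cross ratio of $i,j,j'$ and a label visible through a flag not colliding with $i$. So $\cI_Y$ is admissible.\qed

\subsection{Proof of Proposition~\ref{counter_prp}}

The example is a hypertree morphism. These morphisms and the determinantal equations of their exceptional loci are due to Castravet and Tevelev \cite{CT}. Let $N$ consist of a label $\infty$ and the cells of a $3\times4$ array. Let $f$ be the product of the seven forgetful morphisms that keep $\infty$ and one row or one column. Its source and target have dimension 10.

Put $z_\infty=\infty$. The fiber of $f|_{\cM_N}$ through $(z_{ij})$ consists of the arrays $(u_{ij})$, up to affine transformations, whose rows and columns are affine images of those of $(z_{ij})$. These conditions are linear in $u$. Modulo the solutions $1$ and $z$, we can assume that the third row of $u$ vanishes. The conditions become
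$$\alpha_2+\beta_2z_{2j}=\mu_j(\alpha_1+\beta_1z_{1j}),\qquad \mu_j=\frac{z_{2j}-z_{3j}}{z_{1j}-z_{3j}},\qquad j=1,\dots,4.$$
The critical locus of $f|_{\cM_N}$ is thus the zero set of the $4\times4$ determinant with rows $(1,z_{2j},\mu_j,\mu_jz_{1j})$. Its twelve nonconstant entries are local coordinates on the space of arrays. So it is not identically zero, and $f$ is birational.

At $z_{ij}=x_i+y_j$, with $x_i,y_j$ general, the matrix has rank~2. The tangent cone of its determinant there is a quadric of rank~4. So the critical locus contains no smooth hypersurface germ through this point. In a composition of smooth blowups, every critical point lies on such a germ: take the exceptional divisor of the topmost blowup that is not a local isomorphism at its image.\qed

\section{The real blowup sequence}

\subsection{Proof of Theorem~\ref{R_thm}\ref{R1} and \ref{R2}}

By Lemmas~\ref{RC_lmm} and~\ref{A_lmm}, \ref{R2} follows from \ref{R1}. Suppose $f$ is not an isomorphism. We find an elementary blowup whose ideal is admissible, is supported off $\cM_N$, and is locally monomial in coordinates that include equations of the thick boundary divisors. By the standard charts and \eqref{five_e}, the exceptional divisors and the proper transforms of the thick boundary divisors then have simple normal crossings. So the blowup is a real NC blowdown contracting fewer divisors, and induction applies.

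Let $Y$ be the center found in Section~\ref{Cpf_subs}. Its conjugate $\ov Y$ is a center of the same kind and satisfies the same maximality condition. If $Y=\ov Y$, we use type (R). If $Y\cap\ov Y=\eset$, we use type (C). Assume that neither holds.

\medskip\noindent
{\bf Case 1.} If the splits of $I,J,\bar I,\bar J$ are distinct, $Y$ and $\ov Y$ are transverse, and we use type (C). Otherwise, after possibly interchanging $I$ and $J$, the split of $I$ is invariant and that of $J$ is not. Then $Y$ and $\ov Y$ are transverse divisors in $X_I$.

If $\bar I=I$, the ideal of $Y\cap\ov Y$ is locally $\fa_p+\fa_q$ by \eqref{IY_e}. We use type (R) along $Y\cap\ov Y$. If $\bar I=I^c$, then \eqref{IY_e} gives
\begin{equation}\label{Etype_e}
\cI_Y=\big(t,\ze(z_p)\big),\qquad \cI_{\ov Y}=\big(t,\xi(z_q)\big),\qquad \cI_Y\cap\cI_{\ov Y}=\big(t,\ze(z_p)\xi(z_q)\big).
\end{equation}
All three ideals are admissible by Lemma~\ref{adm_lmm}. The divisors $Y$ and $\ov Y$ come from the two factors of $X_I$, which $\si$ interchanges. So $Y\cap\ov Y$ is connected and has real points. We use type (A).

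\medskip\noindent
In the remaining cases, we use a consequence of Lemma~\ref{tree_lmm}(1). The differences $a_{\om,h}-a_{\om,h'}$ for two distinct colliding pairs of flags, together with the $t$'s, are part of a coordinate system.

\medskip\noindent
{\bf Case 2.} Here $\ov Y=Y_{\bar I,\bar p}$. Suppose that at $x\in Y$ the path from $\om$ to $p$ starts with an edge $h$. Choose a label $q$ beyond $h$ whose flag at the far end of $h$ does not collide with that of $p$. Both labels are visible from $\om$. By \eqref{plumb_e}, $s_p-s_q$ is a unit times $t_h$. Therefore
\begin{equation}\label{nodenode_e}
(t_e,\ t_h,\ a_{\om,h}-a_{\om,e})=\fa_p+\fa_q\quad\text{is admissible.}
\end{equation}
There are three possibilities for $\bar I$.

\smallskip
(a) Suppose $\bar I=I^c$. The two collisions occur at different ends of $e$. So $Y$ and $\ov Y$ are transverse in $X_I$, they come from its two factors, and \eqref{Etype_e} holds. We use type (A).

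\smallskip
(b) Suppose $\bar I=I$, so that $\bar p\ne p$. Assume first that $Y$ meets a thick boundary divisor $X_J$ with $p,\bar p\in J\subsetneq I^c$. Choose $J$ maximal and let $Z=Y\cap X_J$. At every point of $Z$, the split of $J$ is then the first edge on the paths from $\om$ to $p$ and to $\bar p$. So $Z$ is smooth of codimension~3, its ideal is \eqref{nodenode_e}, and $Z\subset\ov Y$. If $\bar J=J$, then $\ov Z=Z$, and we use type (R) along $Z$. Otherwise, $J$ and $\bar J$ are distinct intersecting subsets of $I^c$ of the same size, so their splits cross. Then $Z\cap\ov Z=\eset$, and we use type (C) for $Z$.

If there is no such $J$, the flags of $p$ and $\bar p$ at $\om$ are distinct at every point of $Y\cap\ov Y$. This intersection is then smooth of codimension~3, with ideal $\fa_p+\fa_{\bar p}$. We use type (R) along it.

\smallskip
(c) Suppose $\bar e\ne e$. Assume first that $I\cap\bar I=\eset$ and $p\in\bar I$. At a point of $Y\cap\ov Y$, the edge $\bar e$ collides, at its end nearer to $e$, with the flag leading to $\bar p\in I$. Since $p$ is visible from $\om$, this end is $\om$. So the ideal of $Y\cap\ov Y$ is \eqref{nodenode_e} with $h=\bar e$, and we use type (R) along it.

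Otherwise, the colliding pairs of flags defining $Y$ and $\ov Y$ are distinct at every point of $Y\cap\ov Y$. Then $Y$ and $\ov Y$ are transverse, and we use type (C).

\medskip\noindent
{\bf Case 3.} By our assumption on $Y$, the triple $\{i,j,j'\}$ differs from its conjugate. If the two triples share at most one label, the four equations of $Y$ and $\ov Y$ are independent, and we use type (C). If they share two labels, $Y\cap\ov Y$ is locally the locus where four labels collide. Its ideal is admissible, since the ratios of the three generators $a_{\om,q}-a_{\om,i}$ are cross ratios up to units. We use type (R) along it.\qed

\subsection{Proof of Theorem~\ref{R_thm}\ref{R3}}

Consider one of the steps of type (A) above. Let $D_K$ be the proper transform of its exceptional divisor over $Y\cap\ov Y$; the split of $K$ is invariant. At a real point of $Y\cap\ov Y$, we can take $T^\circ=\bar T$ in the construction of \eqref{adapt_e}. The matrix $g_{T\bar T}$ has a unit entry, and its determinant vanishes on $Y\cap\ov Y$ and so on $D_K$. By \eqref{det_e} on $\oM_N$, the split of $K$ separates $T$ and $\bar T$. Hence $\bar K\ne K$, and $D_K$ is an $E$-divisor. Thus our factorization has at most as many steps of type (A) as there are contracted $E$-divisors.

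Now take any factorization of $f$ into elementary blowups. Its intermediate varieties are real blowdowns. Each contracted $E$-divisor is the proper transform of an invariant exceptional prime divisor of one of the steps. A step of type (C) has no such divisor, and a step of type (A) has exactly one. It remains to exclude type (R).

In that case, the divisor would be a projective bundle with positive-dimensional fibers and a $\si$-equivariant projection. By Lemma~\ref{prod_lmm}, it would also be a product $X'\times X''$ whose factors are interchanged by $\si$. As in the proof of that lemma, if a rational curve $(u',u'')$ lies in a fiber, then so does the image of $u'\times u''$. So one of the two projections contracts a curve in this fiber. As the fiber is a projective space, this projection is constant on it, and by rigidity on every fiber. Applying $\si$, we find that the other projection is constant on every fiber too. This is impossible.\qed

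\subsection{Proof of Proposition~\ref{CZ_prp}}

Let $N_0=\{1^\pm,\dots,\ell^\pm\}$, $p=(\ell+1)^+$, $N=N_0\sqcup\{p,\bar p\}$, and $B=\oM_{N_0}$. Let $\cC=\oM_{N_0\cup\{p\}}$ be the universal curve. The index $\vr^*$ also determines a quotient $\cK$ of $\cC$ in the complex sequence of \cite[Theorem~2.1]{CZ} for the triple $\{1^+,1^-,2^+\}$. It is an iterated smooth blowup of $B\times\P^1$. By \cite[Proposition~4.3]{CZ}, coordinates on $B$ and one cross ratio form a chart near the image of each contracted curve. So $\cK\to B$ is a family of nodal curves, and $\cC\to\cK$ is an isomorphism over a neighborhood of the nodes.

Let $\ov\cK$ be the conjugate family and $P=\cK\times_B\ov\cK$. This real variety is singular only at the pairs of nodes with the same split $e$. There it agrees with $\cC\times_B\cC$ and has the local form $uv=u'v'=t_e$. Near this locus, $\oM_N\to P$ is the small resolution on which $u/u'$ is a morphism to $\P^1$; see \cite{Knu}. Glue this resolution to the smooth locus of $P$ to obtain a real blowdown $\oM_N\to Z$.

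The image of $D_{\{p,\bar p\}}$ has degree~1 on the exceptional lines of $Z\to P$, so $Z$ is projective. The boundary divisors of $Z$ that dominate $B$ are thin. The others have simple normal crossings: each $t_e$ is locally a product of coordinates, and distinct factors correspond to distinct choices of sides for $p$ and $\bar p$. So $Z$ is NC. A blowdown between two such families $\cK$ is an isomorphism over the nodes of its target, and thus induces a morphism between the varieties $Z$.

We have $\R P=\cK|_{\R B}$, and $\R Z$ is obtained from it by replacing each real node with a circle. As there are no real labels, $\R\oM_{0,\ell+1}$ is obtained from $\cC|_{\R B}$ in the same way. Hence $\R\oM_{0,\ell+1}\to\R Z$ is surjective. It identifies two distinct points exactly when their images in $\cC$ lie in the same connected contracted curve. This is the equivalence relation defining $X_{\vr^*}$.

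The smooth structures also agree. Away from the collapsed loci, both come from $\R\oM_{0,\ell+1}$. Near these loci, both are given by charts on $\R B$ and one cross ratio; see \cite[Proposition~5.2]{CZ}.\qed

\end{document}
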